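\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cHH}{\mathcal{HH}}
\newcommand{\cHP}{\mathcal{HP}}
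\newcommand{\El}{\mathcal{E}ll}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Oan}{\mathcal{O}^{\mathrm{an}}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\Bun}{\underline{\mathrm{Bun}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\CAlg}{CAlg}

\begin{document}

\title[Elliptic Cohomology and the Cartan Model]{Equivariant Elliptic Cohomology, Mapping Stacks and the Cartan Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sibilla and Tomasini that the elliptic periodic cyclic homology of a smooth complex quotient stack is Grojnowski's equivariant elliptic cohomology. We compute the elliptic Hochschild homology of an affine quotient as a sheaf of Cartan complexes, and this reduces the comparison to the algebraic de Rham theorem. Quasi-projectivity is not needed.
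\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we give a new proof of the comparison theorem of Sibilla and Tomasini \cite{ST}, which describes the equivariant elliptic cohomology of a smooth complex variety in terms of maps out of an elliptic curve. We will show that for an affine variety, and in the analytic topology, both sides of their theorem are explicit sheaves of equivariant differential forms. On one side the forms are algebraic, on the other they are smooth, and the comparison map is the inclusion.

\subsection*{\emph{Equivariant elliptic cohomology}}
Let $E$ be a complex elliptic curve, let $T$ be an algebraic torus acting on a smooth variety $X$, and let $E_T$ be the moduli space of degree zero $T$-bundles on $E$. A point $e\in E_T$ determines a subgroup $T(e)\subset T$, and hence a fixed locus $X^e$. Grojnowski \cite{Groj} built a sheaf $\El_{T^\an}(X^\an)$ on $E_T$ which, near $e$, is the Borel equivariant cohomology of $X^e$; see also Ro\c{s}u \cite{Rosu}. If Borel cohomology is computed with equivariant differential forms, the gluing maps become restrictions of forms. This description goes back to Block--Getzler \cite{BG} and Duflo--Vergne \cite{DV} in the setting of K-theory, and is due to Berwick-Evans--Tripathy \cite{BET} in the elliptic setting.

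\subsection*{\emph{Elliptic Hochschild homology}}
Sibilla and Tomasini consider the stack of \emph{quasi-constant maps} from $E$ to $[X/T]$. The direct image of its structure sheaf on $E_T$ is the elliptic Hochschild homology $\cHH_E([X/T])$. Translations of $E$ equip it with a circle action, whose Tate construction is the elliptic periodic cyclic homology $\cHP_E([X/T])$. Their main theorem identifies the latter with Grojnowski's sheaf. Bouaziz and Khan \cite{BK1,BK2} have since developed a theory of elliptic loop spaces for general groups, which lifts $\cHP_E$ to the stack of bundles. Forero-Pulido and Tomasini \cite{FT} have extended the construction to families of cubics, taking the comparison theorem as an input.

\subsection*{\emph{Main theorems}}
Our proof rests on one calculation. Write $\Oan$ for the sheaf of holomorphic functions on $E_T$, and $\xi_e$ for the linear coordinate centred at $e$, which takes values in the Lie algebra of $T$.

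\begin{introthm}[Theorem \ref{thm:cartan}]\label{intro:cartan}
Let $X=\Spec A$ be a smooth affine $T$-variety. There is an explicit complex of sheaves $(\cC(A)_0,\iota)$ on $E_T^\an$, whose stalk at $e$ is $\Oan_e\otimes\Omega(X^e)^T$ with differential the contraction by $\xi_e$, and there are natural equivalences
\[
\cHH_E([X/T])^\an\simeq(\cC(A)_0,\iota),\qquad
\cHP_E([X/T])^\an\simeq(\cC(A)_0[u^{\pm1}],\iota+ud).
\]
\end{introthm}

Grothendieck's algebraic de Rham theorem, Mayer--Vietoris and GAGA then give the comparison theorem. For quasi-projective $X$ it is \cite[Theorem G]{ST}.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
For every smooth $T$-variety $X$ there is an equivalence of $\bZ_2$-periodic perfect complexes on $E_T$, natural in $X$,
\[
\cHP_E([X/T])\simeq\El_{T^\an}(X^\an).
\]
\end{introthm}

Let us explain why Theorem \ref{intro:cartan} holds. The universal degree zero $T$-bundle is a group $\cG$, an extension of $E$ by $T$. Functions on the space of equivariant maps $\cG\to X$ form the free $\cG$-equivariant algebra on the $T$-equivariant algebra $A$. By Fourier expansion, derived functions on $\cG$ are modelled by its smooth characters together with the form $d\bar z$. In this model a representation of $\cG$ is a complex with a weight grading and a square-zero operator satisfying Cartan's formula $\iota d+d\iota=L_\xi$. The free algebra with this structure is the algebra of differential forms on the fixed loci.

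The proof in \cite{ST} takes a longer route. It establishes a localization theorem for the mapping stack by means of Luna slices, and compares its formal completions with formal loop spaces. It computes these by the theorems of Ben-Zvi--Nadler \cite{BZN} and Chen \cite{Chen}, and assembles the results by adelic descent and induction on the rank of $T$. We need none of these steps, because our comparison map is defined on all of $E_T^\an$ from the start and only has to be checked on stalks. We rely on \cite{ST} for definitions, and on none of its results.

Several ideas are borrowed. Identifying Hochschild homology with a de Rham algebra through a common universal property is the method of To\"en and Vezzosi \cite{TV}. Keeping the whole $\cG$-action amounts to working with $E$-equivariant sheaves on the stack of bundles, as in \cite{BK1,BK2}. Our proof of codescent, like that of \cite{ST}, uses that a non-zero section of a degree zero line bundle has no zeros.

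In the last section we deduce the statement for reductive groups, \cite[Theorem H]{ST}, where both sides are defined as Weyl invariants.

\begin{introthm}[Corollary \ref{cor:G}]
If a reductive group $G$ acts on a smooth variety $X$, then $\cHP_E([X/G])\simeq\El_{G^\an}(X^\an)$.
\end{introthm}

\section{Preliminaries}
We work over $\bC$, and a \emph{variety} is a separated scheme of finite type. Algebras are commutative. Mapping stacks, direct images and categories of sheaves are derived. Complexes are graded cohomologically, and \emph{differential $p$-forms on $X$ and on its fixed loci are placed in degree $-p$}.

\subsection{Tori and fixed loci}
Let $\Lambda$ be the character lattice of $T$, $\ft=\Hom(\Lambda,\bC)$ its Lie algebra and $K$ its maximal compact subgroup. A function $a$ has \emph{weight} $\lambda$ if $a(tx)=\lambda(t)a(x)$, and \emph{graded} means $\Lambda$-graded. We have $E_T=\Hom(\Lambda,\Pic^0(E))$, so each $\lambda$ gives a map $\lambda:E_T\to\Pic^0(E)$. We denote its kernel by $E_\lambda$. For a closed point $e\in E_T$ set
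\[
\Lambda_e=\{\lambda\in\Lambda : \lambda(e)=0\},\qquad
T(e)=\{t\in T:\lambda(t)=1\text{ for all }\lambda\in\Lambda_e\}.
\]
Thus $T(e)$ is the smallest closed subgroup $S\subset T$ such that $e\in E_S$. Let $X^e$ be the classical fixed scheme of $T(e)$. If $X=\Spec A$ then
\[
X^e=\Spec A^e,\qquad A^e:=A/(A_\lambda:\lambda\notin\Lambda_e).
\]

We use two classical facts about a smooth $T$-variety $X$. First, $X^e$ is smooth \cite{Iv}. Second, $X$ has a finite cover by invariant affine open subsets \cite{Sum}. Each of these embeds in a representation, so only finitely many subgroups of $T$ occur as stabilizers.

\subsection{Coordinates and analytification}
Write $E^\an$ as a quotient of $\bC$ with coordinate $z$, and set $\epsilon=d\bar z$. A character $\psi:E^\an\to U(1)$ satisfies $\bar\partial\psi=m_\psi\psi\epsilon$ for a constant $m_\psi$, and $\psi\mapsto m_\psi$ identifies the group of such characters with a lattice in $\bC$. This lattice is the kernel of the uniformization
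\[
\exp:\bC\to\Pic^0(E),
\]
which sends $a$ to the trivial smooth line bundle with holomorphic structure $\bar\partial-a\epsilon$. We also write $\exp:\ft\to E_T$ for the induced map, and $\log$ for the local inverses near the origin. For $s$ near $e$ we set $\xi_e(s)=\log(s-e)\in\ft$.

Let $\mathrm{D}(E_T^\an)$ be the derived $\infty$-category of all sheaves of $\Oan$-modules. The analytification functor $\QCoh(E_T)\to\mathrm{D}(E_T^\an)$ is symmetric monoidal and preserves colimits. It is t-exact and conservative, since $\Oan_e$ is faithfully flat over $\cO_{E_T,e}$.

\subsection{Elliptic Hochschild homology}
We recall the definitions of \cite{ST}. The classical stack underlying $\uMap(E,[X/T])$ is algebraic and locally of finite type \cite[Theorem 1.2]{HR}. In particular its connected components are open, and an open substack is determined by its $\bC$-points.

The stack $M(X)=\uMap^0(E,[X/T])$ of \emph{quasi-constant maps} is the union of the components which contain a map of the form $E\to BF\to[X/T]$, with $F$ a finite abelian group. The class of the underlying $T$-bundle defines a map $M(X)\to E_T$. For any stack $Y$ over $E_T$ we write $\cR(Y)\in\QCoh(E_T)$ for the direct image of $\cO_Y$. The \emph{elliptic Hochschild homology} of $[X/T]$ is
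\[
\cHH_E([X/T])=\cR(M(X)).
\]

The curve $E$ acts on $M(X)$ by translation. It acts over $E_T$, because degree zero bundles are translation invariant. Hence $\cHH_E([X/T])$ is a comodule over $\cO(E)=R\Gamma(E,\cO_E)$. Invariant forms give equivalences of Hopf algebras $\cO(E)\simeq\bC[\epsilon]\simeq C^*(S^1;\bC)$, where $\epsilon$ is primitive of degree $1$, so this comodule structure is a circle action. Its homotopy fixed points are
\[
\cHH_E([X/T])^{hS^1}=\Tot\big(\cO(E)^{\otimes\bullet}\otimes\cHH_E([X/T])\big)=\cR([M(X)/E]).
\]
They form a module over $\cO(BE)=\bC[u]$, where $u$ is the degree $2$ class represented by $\epsilon$ in cosimplicial degree $1$. The \emph{elliptic periodic cyclic homology} is the Tate construction
\begin{equation}\label{eq:HP}
\cHP_E([X/T])=\cR([M(X)/E])[u^{-1}].
\end{equation}
We write $\Perf(E_T)_{\bZ_2}$ for the category of perfect $\cO_{E_T}[u^{\pm1}]$-modules.

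\begin{remark}
The equivalence $\cO(E)\simeq C^*(S^1;\bC)$ depends on a non-zero scalar, and so does the uniformization used in Grojnowski's construction. Changing either scalar rescales $u$. Our coordinate $z$ fixes both. As for signs, the first cobar differential of a coaction $\rho$ is $\omega\mapsto\rho(\omega)-1\otimes\omega$.
\end{remark}

\subsection{Grojnowski's sheaf}\label{sec:groj}
Let $Y$ be a $K$-manifold and $\cA(Y)$ its algebra of smooth complex-valued forms. Let $\xi$ be the identity function of $\ft$, and consider
\[
C_K(Y)=\big(\bC[\ft]\otimes\cA(Y)^K[u^{\pm1}],\ \iota_\xi+ud\big),
\]
where $\iota$ denotes contraction. The elements $u^{i+p}f\otimes\omega$, with $f$ homogeneous of degree $i$ and $\omega$ a $p$-form, span the usual Cartan complex, and $C_K(Y)$ is the direct sum of its even shifts. By the equivariant de Rham theorem \cite{GS}, $C_K(Y)$ models the sum-periodized Borel cochains of $Y$, naturally in the pair $(K,Y)$. We spell out Grojnowski's construction in this model, following \cite{BET}.

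A point $x\in X$ lies in $X^s$ if and only if $s\in E_{T_x}$, and there are finitely many stabilizers $T_x$. A small ball $U_e$ around $e$ therefore misses the $E_{T_x}$ which do not contain $e$, and meets the others in the locus where $\xi_e\in\Lie T_x$. Consequently
\begin{equation}\label{eq:zero}
X^s\text{ is the zero locus of the vector field }\xi_e(s)\text{ on }X^e,\qquad s\in U_e.
\end{equation}
Grojnowski's chart on $U_e$ is the pullback of $C_K(X^e)$ along $\xi_e$, namely
\[
\cE_e=\big(\Oan|_{U_e}\otimes\cA(X^e)^K[u^{\pm1}],\ \iota_{\xi_e}+ud\big).
\]
On an overlap of balls $U_{e_i}$ the charts are compared by restricting to $Y=\bigcap X^{e_i}$, and then translating by the constants $\xi_{e_i}-\xi_{e_j}$. If the balls are small, these constants lie in the Lie algebra $\mathfrak s$ of the subgroup $S\subset T$ acting trivially on $Y$. The translation acts on the first factor of
\[
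C_K(Y)=\bC[\ft]\otimes_{\bC[\ft/\mathfrak s]}C_{K/K\cap S}(Y),
\]
so it is the identity on forms. The glued sheaf can therefore be written down directly.

\begin{definition}
A section of $\El^\an(X)$ over an open set $U\subset E_T^\an$ is a family of elements
\[
\omega_e\in\Oan_e\otimes\cA(X^e)^K[u^{\pm1}],\qquad e\in U,
\]
of a fixed degree, such that for all $s$ sufficiently near $e$ the element $\omega_s$ is the germ at $s$ of $\omega_e|_{X^s}$. The differential acts on $\omega_e$ by $\iota_{\xi_e}+ud$.
\end{definition}

The differential is well defined because $\xi_e-\xi_s=\xi_e(s)$ acts trivially on $X^s$. The stalk of $\El^\an(X)$ at $e$ is the stalk of $\cE_e$ at $e$. Restriction of forms gives maps $\cE_e\to\El^\an(X)|_{U_e}$ which commute strictly with all the comparisons above. They are quasi-isomorphisms by \eqref{eq:zero} and the topological localization theorem \cite[Chapter III]{Hs}: for a $K$-manifold with finitely many stabilizers, restriction to the zero locus of $v\in\ft$ is an isomorphism on equivariant cohomology localized at $v$. Thus $\El^\an(X)$ is the result of gluing Grojnowski's charts. By definition, $\El_{T^\an}(X^\an)\in\Perf(E_T)_{\bZ_2}$ is the object which corresponds to it under GAGA.

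We record two properties. The cohomology sheaves of $\El^\an(X)$ are coherent, since $H^*(X^e)$ is finite dimensional and so $H_K^*(X^e)$ is a finite $\bC[\ft]$-module. Further, let $\{U_i\}$ be a finite invariant open cover of $X$, and set $U_I=\bigcap_{i\in I}U_i$. A $K$-invariant partition of unity contracts the augmented \v Cech complex on each stalk, so
\begin{equation}\label{eq:MV}
\El^\an(X)\simeq\lim_{I\neq\emptyset}\El^\an(U_I).
\end{equation}

\section{Codescent for quasi-constant maps}
In this section we describe the points of $M(X)$, and deduce the analogue of \eqref{eq:MV} for $\cHP_E$.

\begin{proposition}\label{prop:points}
Let $X$ be a smooth $T$-variety, and let $f:E\to[X/T]$ be given by a $T$-bundle $P$ and an equivariant map $\phi:P\to X$. Then $f$ is quasi-constant if and only if $P$ has degree zero and $\phi(P)$ is a single orbit. If $X$ is affine, the second condition follows from the first.
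\end{proposition}
\begin{proof}
Suppose that $P$ has degree zero, with class $e\in E_T$. A degree zero line bundle with a non-zero section is trivial, so
\[
H^0(P,\cO_P)\cong\bC[\Lambda_e]=\cO(T/T(e)).
\]
Hence an equivariant map from $P$ to an affine variety factors through $T/T(e)$. This proves the last assertion. Orbits are affine, so whenever $\phi(P)$ is an orbit, $f$ factors as $E\to BT(e)\to[X/T]$. Write $T(e)=T'\times F$ with $T'$ a torus and $F$ finite. The resulting $T'$-bundle has degree zero, because characters of $T(e)$ extend to $T$. Deforming it to the trivial bundle deforms $f$ to a map which factors through $BF$. Thus $f$ is quasi-constant.

Conversely, let $f$ be quasi-constant. For a line bundle $N$ on $[X/T]$, the degree of the pullback of $N$ is a locally constant function on the mapping stack, and it vanishes on maps factoring through some $BF$. Hence $\deg f^*N=0$, and in particular $P$ has degree zero. We may assume that $X$ is connected. Choose an invariant affine open subset $U$ which meets $\phi(P)$. As $X$ is separated, the complement of $U$ has pure codimension one \cite[21.12.7]{EGA}. As $X$ is smooth, this complement defines an effective Cartier divisor on $[X/T]$. Its pullback to $E$ is an effective divisor of degree zero, so it is empty. Therefore $\phi$ lands in $U$, and $\phi(P)$ is an orbit by the affine case.
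\end{proof}

\begin{corollary}\label{cor:MV}
For a finite invariant open cover $\{U_i\}$ of a smooth $T$-variety $X$ we have $\cHP_E([X/T])\simeq\lim_{I\neq\emptyset}\cHP_E([U_I/T])$.
\end{corollary}
\begin{proof}
Let $U\subset X$ be invariant and open. Since $E$ is proper, $M(U)$ is an $E$-stable open substack of $\uMap(E,[X/T])$. By Proposition \ref{prop:points}, its $\bC$-points are those of $M(X)$ whose orbit lies in $U$. Hence the $M(U_i)$ cover $M(X)$, and their intersections are the $M(U_I)$. Now apply Zariski descent on $[M(X)/E]$. The limit is finite, so it commutes with inverting $u$.
\end{proof}

\section{The affine model}
In this section we characterize the elliptic Hochschild homology of an affine quotient by a universal property, which also accounts for the circle action.

\subsection{Free comodule algebras}
Let $\mathcal V$ be $\QCoh(E_T)$ or $\mathrm{D}(E_T^\an)$, with unit $\cO$. A \emph{Hopf algebra} $H$ is a group object of $\CAlg(\mathcal V)^{\mathrm{op}}$, and an \emph{$H$-comodule algebra} $B$ is an object on which this group acts. These structures are encoded by cosimplicial algebras $H^{\otimes\bullet}$ and $H^{\otimes\bullet}\otimes B$. Comodule algebras over $\cO[\Lambda]$ are the same as graded algebras.

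Fix a map of Hopf algebras $H\to\cO[\Lambda]$. It makes every $H$-comodule algebra graded. In particular, the cofree comodule algebra $H\otimes C$ on an algebra $C$ has weight spaces $H_\lambda\otimes C$. Assume that each $H_\lambda$ is dualizable. Then the functor $C\mapsto H\otimes C$, from algebras to graded algebras, preserves limits and filtered colimits. It therefore has a left adjoint $\Fr_H$:
\begin{equation}\label{eq:adj}
\Map(\Fr_H(A),C)\simeq\Map_{\mathrm{gr}}(A,H\otimes C).
\end{equation}
We only apply it to ordinary graded $\bC$-algebras $A$, and we write $A$ for $\cO\otimes A$. For a graded vector space $V$, \eqref{eq:adj} gives
\begin{equation}\label{eq:sym}
\Fr_H(\Sym V)\simeq\Sym\Big(\bigoplus_\lambda H_\lambda^\vee\otimes V_\lambda\Big).
\end{equation}
Every $A$ has a simplicial resolution by algebras of the form $\Sym V$, and $\Fr_H$ preserves colimits. It follows from \eqref{eq:sym} that the formation of $\Fr_H(A)$ commutes with analytification, and that $\Fr_H(A)$ is connective if all the $H_\lambda^\vee$ are.

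\begin{definition}
Let $B$ be an $H$-comodule algebra with coaction $\rho$, and let $\alpha:A\to B$ be a map of graded algebras. Let $\alpha^\sharp:\Fr_H(A)\to B$ be adjoint to $\rho\alpha:A\to H\otimes B$. We say that $B$ is \emph{free on $A$} if $\alpha^\sharp$ is an equivalence.
\end{definition}

By the above, analytification preserves freeness.

\begin{lemma}\label{lem:initial}
If $B$ is free on $A$, then it is initial among $H$-comodule algebras equipped with a graded map from $A$. In particular, any two comodule algebras which are free on $A$ are canonically equivalent, naturally in $A$.
\end{lemma}
\begin{proof}
We must show that $\Map_H(B,B')\to\Map_{\mathrm{gr}}(A,B')$ is an equivalence for every comodule algebra $B'$. If $B'=H\otimes C$ is cofree, this is the map $\Map(B,C)\to\Map(\Fr_H(A),C)$ induced by $\alpha^\sharp$. A general $B'$ has its cobar resolution $B'\to H^{\otimes(\bullet+1)}\otimes B'$ by cofree objects. This is split as a diagram of algebras. It is therefore a limit diagram both of $H$-comodule algebras and of $\cO[\Lambda]$-comodule algebras, and the claim follows by passing to the limit.
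\end{proof}

\subsection{The universal extension}
Let $\cG\to E\times E_T$ be the universal degree zero $T$-bundle, trivialized along $0\times E_T$. By the Barsotti--Weil formula \cite[III.18]{Oort} it is a commutative group scheme over $E_T$, and there is an extension
\[
1\to T\to\cG\to E\to1 .
\]
By the K\"unneth formula $\cH=\cR(\cG)$ is a Hopf algebra, and we have Hopf algebra maps $\cO\otimes\cO(E)\to\cH\to\cO[\Lambda]$. Each $\cH_\lambda$ is the direct image of a line bundle on $E\times E_T$. Thus it is perfect of Tor-amplitude $[0,1]$, and its dual is connective.

Let $Z(X)$ be the derived stack over $E_T$ of $T$-equivariant maps $\cG\to X$. The group $\cG$ acts on it by translation, and evaluation at the identity is a $T$-equivariant map $Z(X)\to X$.

\begin{proposition}\label{prop:affine}
Let $X=\Spec A$ be a smooth affine $T$-variety. Then $\cR(Z(X))$ is an $\cH$-comodule algebra which is free on $A$. Its weight zero part is $\cHH_E([X/T])$, and there is a natural $\bC[u]$-linear equivalence
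\[
\cR([M(X)/E])\simeq\Tot\big(\cH^{\otimes\bullet}\otimes\cR(Z(X))\big).
\]
\end{proposition}
\begin{proof}
Let $C$ be a connective algebra in $\QCoh(E_T)$, with relative spectrum $\Spec C$. As $X$ is affine, an equivariant map $\cG\times_{E_T}\Spec C\to X$ is the same as a graded map $A\to\cH\otimes C$. Since $\Fr_\cH(A)$ is connective, \eqref{eq:adj} shows that $Z(X)=\Spec\Fr_\cH(A)$. The unit of the adjunction is the evaluation map $\cG\times_{E_T}Z(X)\to X$. This map is the action followed by evaluation at the identity, so $\alpha^\sharp$ is the identity. This proves freeness.

By construction, $Z(X)$ is the pullback of $\uMap(E,[X/T])\to\Bun_T(E)$ along the $T$-torsor $E_T\to\Bun_T^0(E)$ which classifies $\cG$. By Proposition \ref{prop:points} it follows that $[Z(X)/T]\simeq M(X)$, whence the claim on weight zero. Next, a point of $[Z(X)/\cG]$ is a $\cG$-torsor $Q$ with a $T$-equivariant map $Q\to X$. Dividing by $T$ gives an $E$-torsor with a map to $[X/T]$, and so defines a map
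\[
[Z(X)/\cG]\to[M(X)/E]
\]
over $BE\times E_T$. Its pullback along $\mathrm{pt}\to BE$ is the previous equivalence, so it is an equivalence. Apply $\cR$ to the nerve of the $\cG$-action on $Z(X)$.
\end{proof}

\section{The Cartan model}
In this section we make the Hopf algebra $\cH^\an$ and its free comodule algebras explicit. The complexes $\cF$ and $\cC(A)$ defined below are bounded above and have free stalks, so their ordinary tensor products agree with the derived ones.

\subsection{Fourier expansion}
Let $U\subset E_T^\an$ be an open set on which $\exp$ has a holomorphic section $\xi:U\to\ft$. Write $t^\lambda$ for the character $\lambda$, viewed as a function on $T$. Then $\cG^\an|_U$ is the constant family of real Lie groups $T\times E\times U$, with the holomorphic structure determined by
\[
\bar\partial t^\lambda=\lambda(\xi)\,t^\lambda\epsilon .
\]
Indeed, this formula defines a holomorphic $T$-bundle on $E\times U$, trivialized along $0\times U$, whose class at $s\in U$ is $\exp\xi(s)=s$. The product group law is holomorphic, as one sees on the local holomorphic functions $t^\lambda e^{-\lambda(\xi)\bar z}$. It agrees with the group law of $\cG$, since holomorphic maps $E\times E\to T$ are constant.

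The smooth characters $\chi=t^\lambda\psi$, where $\psi:E^\an\to U(1)$, form a local system of groups $\widetilde\Lambda$ on $E_T^\an$. It is globally defined, since changing $\xi$ multiplies each $t^\lambda$ by some $\psi$. We have
\[
\bar\partial\chi=\ell_\chi\,\chi\epsilon,\qquad\ell_\chi=\lambda(\xi)+m_\psi .
\]
As $\chi$ runs through the characters of weight $\lambda$, the function $\ell_\chi$ runs through the local lifts to $\bC$ of $\lambda:E_T\to\Pic^0(E)$. Near $E_\lambda$ there is a preferred lift $\ell_\lambda:=\log\circ\lambda$. We denote the corresponding character by $\chi_\lambda$. Then $\chi_0=1$, and near $E_\lambda\cap E_\mu$ we have
\begin{equation}\label{eq:add}
\ell_{\lambda+\mu}=\ell_\lambda+\ell_\mu,\qquad\chi_{\lambda+\mu}=\chi_\lambda\chi_\mu .
\end{equation}

\begin{definition}
Let $\cF=(\Oan[\widetilde\Lambda]\otimes\bC[\epsilon],\bar\partial)$ be the sheaf of dg Hopf algebras in which the $\chi$ are grouplike and $\epsilon$ is primitive. It maps to $\Oan[\Lambda]$ by $t^\lambda\psi\mapsto t^\lambda$ and $\epsilon\mapsto0$.
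\end{definition}

\begin{lemma}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item There is an equivalence of Hopf algebras $\cF\simeq\cH^\an$, compatible with the maps from $\bC[\epsilon]\simeq\cO(E)$ and to $\Oan[\Lambda]$.
\item The stalk of $\cF_\lambda$ at $e$ is acyclic if $\lambda\notin\Lambda_e$. Otherwise it is quasi-isomorphic to its subcomplex spanned by $\chi_\lambda$ and $\chi_\lambda\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cD^n$ be the sheaf of dg algebras on $E_T^\an$ whose local sections are finite sums of terms $t_1^{\lambda_1}\cdots t_n^{\lambda_n}\varphi$, where $\varphi$ is a smooth $(0,*)$-form on $E^n$ depending holomorphically on a point of $E_T$. Its differential is $\bar\partial$. Pullback along the structure maps of the nerve of $\cG$ makes $\cD^\bullet$ a cosimplicial algebra.

The algebra $\cH^{\otimes n}=\cR(\cG^n)$ is a sum of direct images of line bundles on $E^n\times E_T$, and $\cD^n$ is the sum of their relative Dolbeault complexes. Proper direct images of coherent sheaves commute with analytification \cite[XII.4.2]{SGA}, and the Dolbeault lemma holds with holomorphic parameters. Both comparisons are multiplicative and natural under pullback. They give an equivalence of cosimplicial algebras $(\cH^{\otimes\bullet})^\an\simeq\cD^\bullet$, compatible with $T\to\cG\to E$.

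The inclusion $\cF^{\otimes\bullet}\subset\cD^\bullet$ is cosimplicial, because the $\chi$ are characters and $\epsilon$ is an invariant form. By the K\"unneth formula it is a quasi-isomorphism provided that $\cF\subset\cD^1$ is one. A germ at $e$ of a section of $\cD^1_\lambda$ is a Fourier series $\sum c_\chi\chi$ or $\sum c_\chi\chi\epsilon$ over the characters of weight $\lambda$, where the $c_\chi$ are holomorphic and uniformly rapidly decreasing on some neighbourhood of $e$. It belongs to $\cF_\lambda$ when the series is finite. The differential multiplies $c_\chi$ by $\ell_\chi$. The functions $\ell_\chi$ differ by elements of a lattice, so those which do not vanish at $e$ are uniformly bounded away from zero near $e$. In both complexes, the corresponding modes therefore form an acyclic direct summand. What remains is the mode $\chi_\lambda$ if $\lambda\in\Lambda_e$, and nothing otherwise. This proves both claims.
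\end{proof}

\subsection{Forms on the fixed loci}
Let $A$ be any graded $\bC$-algebra. Let $\underline A$ be the quotient of the constant sheaf $A$ on $E_T^\an$ by the ideal generated, for each $\lambda$, by the sections $a\in A_\lambda$ over the complement of $E_\lambda$. Its stalk at $e$ is $A^e$. Writing $\Omega$ for the algebra of K\"ahler forms over $\bC$, we set
\[
\cC(A)=\Oan\otimes_\bC\Omega_{\underline A},\qquad\text{so that}\qquad\cC(A)_e=\Oan_e\otimes\Omega_{A^e}.
\]
We write $\cC(A)_0$ for its weight zero part, and extend $d$ linearly over $\Oan$. The weight $\lambda$ part of $\cC(A)$ is supported on $E_\lambda$, so it makes sense globally to multiply it by $\ell_\lambda$ or to tensor it with $\chi_\lambda$.

We equip $\cC(A)$ with the $\Oan\otimes\underline A$-linear derivation $\iota$ such that $\iota(da)=\ell_\lambda a$ for $a$ of weight $\lambda$. It is well defined by \eqref{eq:add}. For $\lambda\in\Lambda_e$ we have $\ell_\lambda=\lambda(\xi_e)$ near $e$, so on the stalk at $e$ the operator $\iota$ is contraction by $\xi_e$. In particular $\iota^2=0$, and Cartan's formula reads
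\begin{equation}\label{eq:cartan}
\iota d+d\iota=\ell_\lambda\qquad\text{in weight }\lambda.
\end{equation}

For $\omega$ of weight $\lambda$ define
\[
\rho(\omega)=\chi_\lambda\otimes\omega+\chi_\lambda\epsilon\otimes d\omega\ \in\ \cF\otimes\cC(A).
\]
The map $\rho$ is multiplicative by \eqref{eq:add} and the Leibniz rule. It is counital, and it is coassociative because $d^2=0$. It is a chain map by \eqref{eq:cartan}, since
\[
(\bar\partial+\iota)\rho(\omega)=\chi_\lambda\otimes\iota\omega+\chi_\lambda\epsilon\otimes(\ell_\lambda\omega-\iota d\omega)=\rho(\iota\omega).
\]
Thus $(\cC(A),\iota)$ is an $\cF$-comodule algebra. It receives an evident graded map $\alpha:A\to\cC(A)$, and all of this is strictly functorial in $A$.

\begin{proposition}\label{prop:free}
If $A$ is smooth, then $\cC(A)$ is free on $A$.
\end{proposition}

The proof uses the familiar fact that the derived fixed points of a linearly reductive group acting on a smooth scheme are classical. We include the argument.

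\begin{lemma}\label{lem:fixed}
Let $A$ be smooth, and let $R_\bullet\to A$ be a graded simplicial resolution by polynomial algebras on homogeneous generators. Then $R^e_\bullet\to A^e$ is a resolution by polynomial algebras.
\end{lemma}
\begin{proof}
The algebra $R_n^e$ is polynomial on the generators with weight in $\Lambda_e$. We have $\pi_0(R_\bullet^e)=A^e$, because $(-)^e$ is left adjoint to the inclusion of $\Lambda_e$-graded algebras. For any graded algebra $B$, the conormal module of $B\to B^e$ has no weights in $\Lambda_e$, so the conormal sequence gives $\Omega^1_{B^e}=(\Omega^1_B\otimes_BB^e)^{T(e)}$. Therefore
\[
\bL_{R^e_\bullet}\otimes_{R^e_\bullet}A^e
\simeq(\Omega^1_{R_\bullet}\otimes_{R_\bullet}A^e)^{T(e)}
\simeq(\Omega^1_A\otimes_AA^e)^{T(e)}
=\Omega^1_{A^e}\simeq\bL_{A^e},
\]
where we used that $A$ and $A^e$ are smooth. Hence the relative cotangent complex of $R^e_\bullet\to A^e$ vanishes. A map of connective algebras with this property which is an isomorphism on $\pi_0$ is an equivalence \cite[Corollary 7.4.3.4]{HA}.
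\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
The map $\alpha^\sharp:\Fr_\cF(A)\to\cC(A)$ is defined for every graded algebra $A$, and is natural.

Suppose first that $A$ is polynomial on a possibly infinite set of homogeneous generators $x$. Then $\cC(A)=\Sym(\bigoplus_x\cK_x)$, where $\cK_x$ is the subcomplex spanned over $\Oan$ by $x$ and $dx$. If $x$ has weight $\lambda$, the cycle
\[
\rho(x)=\chi_\lambda\otimes x+\chi_\lambda\epsilon\otimes dx\ \in\ \cF_\lambda\otimes\cK_x
\]
defines a map $\cF_\lambda^\vee\to\cK_x$. Under \eqref{eq:sym}, $\alpha^\sharp$ is obtained by applying $\Sym$ to the sum of these maps. We examine them at a point $e$, using Lemma \ref{lem:fourier}(2). If $\lambda\notin\Lambda_e$, both stalks are acyclic. If $\lambda\in\Lambda_e$, the map sends the basis dual to $\chi_\lambda,\chi_\lambda\epsilon$ to the basis $x,\pm dx$. Thus $\alpha^\sharp$ is an equivalence.

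Now let $A$ be smooth, and choose $R_\bullet$ as in Lemma \ref{lem:fixed}. Since $\Fr_\cF$ preserves colimits, it suffices to show that $\cC(R_\bullet)$ resolves $\cC(A)$. Pass to the stalk at $e$, and filter by the subcomplexes of forms of degree at most $p$. We are reduced to showing that $\Omega^p_{R^e_\bullet}$ resolves $\Omega^p_{A^e}$. By Lemma \ref{lem:fixed} it computes $\bigwedge^p\bL_{A^e}$, which is $\Omega^p_{A^e}$ because $A^e$ is smooth.
\end{proof}

\section{The Tate construction}
In this section we prove Theorems \ref{intro:cartan} and \ref{intro:main}.

\subsection{The affine case}

\begin{theorem}\label{thm:cartan}
Let $X=\Spec A$ be a smooth affine $T$-variety. There are equivalences, natural in $X$,
\[
\cHH_E([X/T])^\an\simeq(\cC(A)_0,\iota),\qquad
\cHP_E([X/T])^\an\simeq(\cC(A)_0[u^{\pm1}],\iota+ud),
\]
and the second one is $\Oan[u^{\pm1}]$-linear.
\end{theorem}
\begin{proof}
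Identify $\cH^\an$ with $\cF$ by Lemma \ref{lem:fourier}. By Propositions \ref{prop:affine} and \ref{prop:free}, both $\cR(Z(X))^\an$ and $\cC(A)$ are free on $A$. By Lemma \ref{lem:initial} they are naturally equivalent as comodule algebras. Taking weight zero gives the first claim. We also obtain an equivalence of cosimplicial algebras
\[
\big(\cH^{\otimes\bullet}\otimes\cR(Z(X))\big)^\an\simeq\cF^{\otimes\bullet}\otimes\cC(A).
\]
The terms on the right lie in degrees $\geq-\dim X$. As analytification is t-exact and conservative, so do the terms of $\cH^{\otimes\bullet}\otimes\cR(Z(X))$. Each cohomology sheaf of either totalization is therefore computed by a finite partial totalization. By Proposition \ref{prop:affine}, it follows that $\cR([M(X)/E])^\an$ is the total complex of $\cF^{\otimes\bullet}\otimes\cC(A)$.

We claim that the cosimplicial inclusion
\[
\bC[\epsilon]^{\otimes\bullet}\otimes\cC(A)_0\subset\cF^{\otimes\bullet}\otimes\cC(A)
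\]
is a quasi-isomorphism on total complexes. By the same degree bound, we can check this on stalks and ignore the internal differentials. The right-hand side is then the cobar complex computing the derived invariants of $\cC(A)_e$ for the Hopf algebra $\bC[\widetilde\Lambda_e]\otimes\bC[\epsilon]$. The first factor is the ring of functions on a torus. Its invariants are therefore exact, and they pick out the weight zero part. The remaining derived invariants, for $\bC[\epsilon]$, are computed by the left-hand side. This proves the claim.

The normalized complex of the left-hand side is $\bigoplus_{n\geq0}\epsilon^{\otimes n}\otimes\cC(A)_0$, and $u$ acts on it by prefixing a factor $\epsilon$. It is thus the free $\bC[u]$-module on $\cC(A)_0$. In weight zero $\rho(\omega)-1\otimes\omega=\epsilon\otimes d\omega$, so the differential is $\iota+ud$. Now invert $u$ and use \eqref{eq:HP}.
\end{proof}

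\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth $T$-variety. There is an equivalence in $\Perf(E_T)_{\bZ_2}$, natural in $X$,
\[
\cHP_E([X/T])\simeq\El_{T^\an}(X^\an).
\]
\end{theorem}
\begin{proof}
\emph{Affine varieties.} Let $X=\Spec A$. Regarding algebraic forms as smooth forms defines a natural map of complexes of sheaves
\begin{equation}\label{eq:incl}
(\cC(A)_0[u^{\pm1}],\iota+ud)\to\El^\an(X).
\end{equation}
Its stalk at $e$ is obtained from the inclusion of Cartan complexes
\[
\bC[\ft]\otimes\Omega(X^e)^T\to\bC[\ft]\otimes\cA(X^e)^K
\]
by periodization, followed by the flat base change $\bC[\ft]\to\Oan_e$ given by $\xi_e$. Filter the Cartan complexes by polynomial degree. The filtration is finite in each cohomological degree, so it suffices to show that
\[
(\Omega(X^e)^T,d)\to(\cA(X^e)^K,d)
\]
is a quasi-isomorphism. As $K$ is Zariski dense in $T$, averaging over $K$ exhibits this map as a retract of $(\Omega(X^e),d)\to(\cA(X^e),d)$. By Grothendieck's theorem \cite{Gro}, the latter is a quasi-isomorphism because $X^e$ is smooth and affine. Hence \eqref{eq:incl} is a quasi-isomorphism, and Theorem \ref{thm:cartan} gives a natural equivalence
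\begin{equation}\label{eq:an}
\cHP_E([X/T])^\an\simeq\El^\an(X).
\end{equation}

\emph{General varieties.} Let $\Phi$ be either side of \eqref{eq:an}, viewed as a functor on all smooth $T$-varieties. We claim that $\Phi(X)\simeq\lim_{Y\to X}\Phi(Y)$, where $Y$ runs over smooth affine $T$-varieties with an equivariant map to $X$. Choose a finite cover of $X$ by invariant affine open subsets $U_i$. As $X$ is separated, $U_I$ and $Y_I=Y\times_XU_I$ are affine. By Corollary \ref{cor:MV} and \eqref{eq:MV},
\[
\lim_{Y\to X}\Phi(Y)\simeq\lim_{I\neq\emptyset}\ \lim_{Y\to X}\Phi(Y_I)\simeq\lim_{I\neq\emptyset}\Phi(U_I)\simeq\Phi(X).
\]
The middle equivalence holds because the functor $Y\mapsto Y_I$, to affine varieties over $U_I$, is a right adjoint and hence cofinal. Thus both functors are right Kan extended from affine varieties, and \eqref{eq:an} extends naturally to all $X$.

\emph{Algebraization.} Let $N$ be a cohomology sheaf of $\cHP_E([X/T])$. It is the union of its coherent subsheaves, and $N^\an$ is coherent by \eqref{eq:an}. By compactness of $E_T^\an$, some coherent subsheaf has the same analytification as $N$, and so equals $N$. Thus $\cHP_E([X/T])$ has coherent cohomology sheaves. As $E_T$ is regular, it is a perfect $\cO_{E_T}[u^{\pm1}]$-module.

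Finally, analytification is fully faithful on $\Perf(E_T)_{\bZ_2}$. Indeed, this category is generated under cones and retracts by the objects $Q[u^{\pm1}]$ with $Q\in\Perf(E_T)$. Maps between two such objects are given by the finite sum $\bigoplus_j\Hom(Q,Q'[2j])$, both algebraically and analytically, and GAGA \cite[XII.4]{SGA} identifies the two. Hence \eqref{eq:an} comes from a natural equivalence in $\Perf(E_T)_{\bZ_2}$.
\end{proof}

\section{The case of reductive groups}
In this section we pass to a reductive group $G$, with maximal torus $T$ and Weyl group $W$. Let $q:E_T\to E_G=E_T/W$ be the quotient map. The definitions of \cite{ST} and \cite{Groj} are
\[
\cHP_E([X/G])=\big(q_*\cHP_E([X/T])\big)^W,\qquad
\El_{G^\an}(X^\an)=\big(q_*\El_{T^\an}(X^\an)\big)^W .
\]

\begin{corollary}\label{cor:G}
For a smooth $G$-variety $X$ there is a natural equivalence $\cHP_E([X/G])\simeq\El_{G^\an}(X^\an)$ of $\bZ_2$-periodic complexes on $E_G$.
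\end{corollary}
\begin{proof}
The normalizer of $K$ in a maximal compact subgroup of $G$ is an extension of $W$ by $K$. Its class in $H^2(W,K)$ is killed by $|W|$, so it comes from the $|W|$-torsion subgroup of $K$. Hence the normalizer contains a finite subgroup $\widetilde W$ which surjects onto $W$. This group acts on the pair $(T,X)$, and the induced actions on the two sides of Theorem \ref{thm:main} are the given actions of $W$, pulled back to $\widetilde W$.

The construction of the equivalence in Theorem \ref{thm:main} is functorial for isomorphisms of pairs $(T,X)$. Indeed, it depends only on the coordinate $z$; resolutions and covers were used only to check that certain maps are equivalences. It is therefore $\widetilde W$-equivariant. Apply $q_*$ and take invariants. In characteristic zero, the invariants under $\widetilde W$ and under $W$ agree.
\end{proof}

\end{document}
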